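\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,stmaryrd}
\usepackage[leqno]{amsmath}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\ff{\mathbb{F}}
\def\hh{\mathbb{H}}
\def\ord{{\rm ord}}
\def\Gal{{\rm Gal}}
\def\End{{\rm End}}
\def\GL{{\rm GL}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cZ{\mathcal{Z}}

\begin{document}

\title[Nilpotent and Jordan Decompositions]{Nilpotent and Jordan Decompositions in Integral Group Rings: the Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ has the multiplicative Jordan decomposition property (MJD) if the semisimple and unipotent parts of every unit of $\zz[G]$ lie in $\zz[G]$. It has the nilpotent decomposition property (ND) if the Wedderburn components of every nilpotent element of $\zz[G]$ lie in $\zz[G]$. Jespers and Sun listed the SSN groups for which $\qq[G]$ has exactly one matrix component. We give this list for arbitrary finite groups. We then settle the case of their conjecture left open by Janssens and Margolis: $G$ has ND if and only if $\qq[G]$ has at most one matrix component or $G\simeq C_4\rtimes C_8$. Finally, we decide all the remaining cases of the MJD problem, posed by Hales and Passi in 1991, and so obtain the full list of finite groups with MJD.\\

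Keywords: integral group ring, multiplicative Jordan decomposition, nilpotent decomposition, Wedderburn component, strong approximation, cyclotomic unit.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A unit $u$ of $\zz[G]$ factors uniquely in $\qq[G]$ as $u=u_su_u$, where $u_s$ is semisimple, $u_u$ is unipotent and the two factors commute. The group $G$ has the {\it multiplicative Jordan decomposition property} (MJD) if both factors always belong to $\zz[G]$. In 1991 Hales and Passi \cite{HP91} asked which groups have this property. A Wedderburn component $M_n(D)$ of $\qq[G]$, with $D$ a division ring, is a {\it matrix component} if $n>1$. Groups without matrix components have MJD trivially. For the other groups, a long series of papers \cite{AHP,Par,HPW,LP09,LP10,Liu,LP13,LP14,HP17,WZ,KS} has decided the question except for three infinite families:
\begin{itemize}
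\item $Q_8\times C_p$, where $p>5$ is a prime and the multiplicative order $\ord_p(2)$ of $2$ modulo $p$ is divisible by $4$;
\item $C_p\rtimes C_{2^k}$, where $p\equiv1\pmod 4$, $k\geq3$ and the action has order $2$;
\item $C_7\rtimes C_{3^k}$, where $k\geq 2$ and the action has order $3$.
\end{itemize}

Hales, Passi and Wilson \cite{HPW} proved that MJD implies the {\it nilpotent decomposition property} (ND): $\alpha e\in\zz[G]$ for every nilpotent $\alpha\in\zz[G]$ and every central idempotent $e\in\qq[G]$. Liu and Passman deduced that a group with MJD is an {\it SSN group}, meaning that $N\subseteq Y$ or $YN\trianglelefteq H$ whenever $N\trianglelefteq H\leq G$ and $Y\leq H$, and they classified these groups \cite{LP16}. A group with at most one matrix component clearly has ND. Jespers and Sun \cite{JS} determined the SSN groups with exactly one matrix component, and conjectured that no finite group with ND has two. Janssens and Margolis \cite{JM} found the counterexample $C_4\rtimes C_8$. They proved that any other counterexample is an {\it SSN group of unfaithful type}, that is, a group $C_p\rtimes C_{q^k}$ with $p,q$ distinct primes and with an action which is neither trivial nor faithful. They left this family open, and they did not classify the groups with one matrix component.

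In this article we complete all three classifications. Theorem~\ref{thmOMC} lists the finite groups with exactly one matrix component, thereby removing the SSN hypothesis from the two main theorems of \cite{JS}. Theorem~\ref{thmND} shows that $C_4\rtimes C_8$ is the only counterexample to the conjecture of Jespers and Sun, so the groups with ND are now explicitly known. In Theorem~\ref{thmMJD} we prove that no group in the three families above has MJD. Together with the earlier work, this solves the problem of Hales and Passi. In particular, for an odd prime $p$, the group $Q_8\times C_p$ has MJD if and only if $p=5$ or $4\nmid\ord_p(2)$.

Section~\ref{secPre} collects the results that we quote and an approximation lemma for nilpotent elements. Section~\ref{secOMC} is group theoretical and proves Theorem~\ref{thmOMC}. In Section~\ref{secND} we write down an obstruction to ND in a $q$-adic group ring, where it is an elementary matrix, and approximate it by a nilpotent element of $\zz[G]$. In Section~\ref{secMJD} the same obstruction is combined with strong approximation to handle the two metacyclic families. The groups $Q_8\times C_p$ need a further ingredient, a calculation with cyclotomic units modulo $4$.

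\section{Preliminaries}
\label{secPre}

All groups are finite. For $H\leq G$ we write $\widehat H=\sum_{h\in H}h$ and $\widetilde H=\widehat H/|H|$, abbreviated to $\widehat h$ and $\widetilde h$ when $H=\langle h\rangle$. The centre of $G$ is $\cZ(G)$, and $\Ydown$ denotes a central product. The groups $C_n$, $D_n$ and $Q_n$ are cyclic, dihedral and generalized quaternion of order $n$. In $C_4\rtimes C_4$ and $C_4\rtimes C_8$ a generator of the second factor inverts the first. We write $\xi_n$ for a primitive $n$-th root of unity and $\hh(F)$ for the quaternion algebra $\left(\frac{-1,-1}{F}\right)$. For a prime $q$, we let $v_q$ be the $q$-adic valuation and $\zz_q$ the ring of $q$-adic integers. If $A$ is a $\qq$-algebra or a $\zz$-order, then $A_q=\zz_q\otimes A$.

A group is {\it Dedekind} if all its subgroups are normal. The nonabelian Dedekind groups are the groups $Q_8\times E\times A$, with $E$ an elementary abelian $2$-group and $A$ abelian of odd order. The next result is classical.

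\begin{thm}[{\cite[p.~172]{Seh}}]
\label{thmNoMatrix}
The algebra $\qq[G]$ has no matrix component if and only if $G$ is abelian, or $G=Q_8\times E\times A$ as above with $\ord_{|A|}(2)$ odd. In particular, such a group is Dedekind.
\end{thm}

We use two parts of the classification of Jespers and Sun.

\begin{thm}[{\cite[Sections 4.2 and 5.2]{JS}}]
\label{thmJS}
$\;$
\begin{enumerate}
\item[(i)] A Dedekind group has exactly one matrix component if and only if it is $Q_8\times C_p$ for an odd prime $p$ with $\ord_p(2)$ even. This component is $\hh(\qq(\xi_p))\simeq M_2(\qq(\xi_p))$.
\item[(ii)] An \textup{SSN} group $C_p\rtimes C_{q^k}$ of unfaithful type has exactly one matrix component if and only if the action has order $q$ and one of the following holds\textup{:} $q$ is odd and $v_q(p-1)=1$\textup{;} $q=k=2$\textup{;} $q=2$ and $p\equiv5\pmod8$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[main theorem]{JM}}]
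\label{thmJM}
Suppose that $G$ is not an \textup{SSN} group of unfaithful type. Then $G$ has \textup{ND} if and only if $\qq[G]$ has at most one matrix component or $G\simeq C_4\rtimes C_8$.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{Bla}}]
\label{thmBla}
Let $G$ be a non-Dedekind $q$-group whose non-normal subgroups have nontrivial intersection. Then $q=2$ and one of the following holds\textup{:}
\begin{enumerate}
\item[(i)] $G\simeq Q_8\times C_4\times E$ or $G\simeq Q_8\times Q_8\times E$, with $E$ elementary abelian\textup{;}
\item[(ii)] $G=\langle B,g\rangle$, where $B$ is abelian of index $2$, the element $g$ inverts $B$, and $g^2\in B$ has order $2$.
\end{enumerate}
\end{thm}

For an order $\cO$ in a simple algebra, let ${\rm SL}_1(\cO)$ be the group of its elements of reduced norm $1$. We need the strong approximation theorem of Eichler and Kneser in the following form.

\begin{thm}[{see \cite[Theorem 7.12]{PR}}]
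\label{thmSA}
Let $\cO$ be a $\zz$-order in a finite dimensional simple $\qq$-algebra which is not a totally definite quaternion algebra. Then ${\rm SL}_1(\cO)$ is dense in $\prod_s{\rm SL}_1(\cO_s)$, where $s$ runs over all primes.
\end{thm}

For nilpotent elements an elementary form of weak approximation is enough.

\begin{lem}
\label{lemApprox}
Let $A$ be a finite dimensional simple $\qq$-algebra which is not a division ring, and suppose that $A_q=\prod_vM_n(F_v)$ for some fields $F_v$. Let $X\in A_q$ have square zero and rank at most $1$ in every factor. Then $X$ is a $q$-adic limit of elements of $A$ of square zero.
\end{lem}

\begin{proof}
Choose an idempotent $f\neq0,1$ in $A$. Since $A$ is simple, it embeds in each $M_n(F_v)$. So $f$ is a nontrivial idempotent there, and $fM_n(F_v)(1-f)$ contains a matrix of rank $1$. This matrix has square zero, and all square-zero matrices of rank $1$ in $M_n(F_v)$ are conjugate. Hence
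$$X=g\,fb(1-f)\,g^{-1}$$
for some $b\in A_q$ and some unit $g$ of $A_q$. Now approximate $b$ and $g$ by elements of the dense subring $A$. An element of $A$ close to $g$ is invertible in $A_q$, hence in $A$. The resulting elements of $A$ have square zero and converge to $X$.
\end{proof}

\section{Groups with One Matrix Component}
\label{secOMC}

In the first two subsections $G$ is a non-Dedekind group such that $\qq[G]$ has exactly one matrix component $\qq[G]e$. We put
$$K=\{g\in G\mid ge=e\}$$
and distinguish the cases $K=1$ and $K\neq1$. Several of the groups that we meet, for instance $Q_8\times Q_8$, also occur in the analysis of SN groups in \cite[Section 2]{JM}.

\subsection{One matrix component: the faithful case}

Assume that $K=1$. Then $\cZ(G)$ embeds in the centre of $\qq[G]e$, so it is cyclic. If $1\neq N\trianglelefteq G$, then $e\widetilde N=0$. So $\qq[G/N]$ has no matrix component and $G/N$ is Dedekind.

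\begin{lem}
\label{lemMono}
Let $K=1$. Then $G$ has a unique minimal normal subgroup $N$, and $N$ is an elementary abelian $p$-group for some prime $p$. The subgroup of $\GL(N)$ generated by the image of $G$ and the scalars $\ff_p^\times$ has order at least $|N|-1$.
\end{lem}

\begin{proof}
Suppose that $N_1\neq N_2$ are minimal normal subgroups. Then $G$ embeds in $G/N_1\times G/N_2$, so it is nilpotent. As $\cZ(G)$ is cyclic, $N_1$ and $N_2$ have different prime orders. Each Sylow subgroup of $G$ therefore embeds in some $G/N_i$ and is Dedekind. Then $G$ is Dedekind, a contradiction. So there is a unique minimal normal subgroup $N$.

We claim that $e=1-\widetilde N$. Otherwise $\qq[G](1-\widetilde N)$ has a component which is a division ring, and $G$ embeds in it. Then $G$ is a Frobenius complement. Hence $\cZ(G)\neq1$ and the Sylow subgroups of $G$ are cyclic or generalized quaternion (see \cite[Chapter V, \S8]{Hup}). Thus $N$ is central and $G$ is nilpotent. By the uniqueness of $N$ it has prime power order, so it is generalized quaternion. Its quotient $G/N$ is dihedral and Dedekind, which forces $G=Q_8$. This contradiction proves the claim.

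It follows that the irreducible complex characters of $G$ whose kernel does not contain $N$ are all Galois conjugate. By Clifford's theorem, the nontrivial irreducible characters of $N$ form one orbit under the combined action of $G$ and the Galois group. They have a common degree $d$, which divides both $|N|$ and $|N|-1$. So $d=1$, and $N$ is an elementary abelian $p$-group. The Galois group acts on the characters of $N$ through $\ff_p^\times$, and the orbit has $|N|-1$ elements. This gives the last assertion.
\end{proof}

\begin{lem}
\label{lemFaithNilp}
If $K=1$ and $G$ is nilpotent, then $G$ is a $p$-group with cyclic centre and $|G'|=p$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemMono}, $G$ is a $p$-group, $|N|=p$ and $N\subseteq G'$. We must show that $G/N$ is abelian. If not, then $p=2$, $G/N\simeq Q_8\times E$ and $|G'|=4$. The group $G$ is generated by the elements $g$ whose image in $G/N$ has order $4$. For such $g$ we have $G'=\langle g^2\rangle N$, so $g$ centralizes $G'$. Hence $G'$ is central. All squares lie in $G'$, so $[g,h]^2=[g^2,h]=1$ for all $g,h\in G$. Thus $G'\simeq C_2\times C_2$, although $\cZ(G)$ is cyclic.
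\end{proof}

\begin{lem}
\label{lemFaithNonNilp}
If $K=1$ and $G$ is not nilpotent, then $G=N\rtimes H$ with $H$ acting faithfully and irreducibly on $N$, and one of the following holds\textup{:}
\begin{enumerate}
\item[(i)] $N=\ff_{p^n}$ and $1\neq H\leq\ff_{p^n}^\times$, with $H\ff_p^\times=\ff_{p^n}^\times$\textup{;}
\item[(ii)] $N=C_3\times C_3$ and $H=Q_8$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G/N$ is nilpotent and $G$ is not, $N$ is not contained in the Frattini subgroup. So $G=NH$ for a maximal subgroup $H$. The subgroups $N\cap H$ and $C_H(N)$ are normal in $G$ and do not contain $N$, hence they are trivial. Thus $H\simeq G/N$ is a Dedekind group acting faithfully and irreducibly on $N$. By Schur's lemma, the subring $L$ of $\End(N)$ generated by $\cZ(H)$ is a field, and $H$ acts $L$-linearly.

If $H$ is abelian, then $N$ has dimension $1$ over $L$, and Lemma~\ref{lemMono} gives (i). Otherwise $[H:\cZ(H)]=4$ and $\dim_LN\geq2$. By Lemma~\ref{lemMono},
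$$|L|^2-1\leq|N|-1\leq|H\ff_p^\times|\leq4(|L|-1).$$
So $|L|\leq3$. As $1\neq\cZ(H)\leq L^\times$, we get $|L|=3$ and $|\cZ(H)|=2$. Hence $H=Q_8$ and $|N|=9$.
\end{proof}

\subsection{One matrix component: the non-faithful case}

The following observation, and its use together with Blackburn's theorem, can be found in a more general setting in Ladisch's paper \cite{Lad}.

\begin{lem}
\label{lemKernel}
Every non-normal subgroup $Y$ of $G$ contains $K$.
\end{lem}

\begin{proof}
Choose $y\in Y$ and $g\in G$ with $g^{-1}yg\notin Y$. The element $\alpha=(1-y)g\widehat Y$ has square zero. So $\alpha=\alpha e$, and $\alpha k=\alpha$ for $k\in K$. The group elements with coefficient $1$ in $\alpha$ are those of $gY$. Hence $gYk=gY$, that is, $k\in Y$.
\end{proof}

Assume that $K\neq1$. Some cyclic subgroup of prime power order is not normal, so $K$ is a $q$-group for a prime $q$. By Lemma~\ref{lemKernel}, every $q'$-subgroup of $G$ is normal. Therefore $G=P\rtimes Q$, where $Q$ is a Sylow $q$-subgroup and $P$ is a nilpotent $q'$-group all of whose subgroups are normal in $G$.

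\begin{lem}
\label{lemUnfaithNilp}
If $K\neq1$ and $G$ is nilpotent, then $G$ is one of $Q_8\times C_4$, $Q_8\times Q_8$, $Q_{16}$ and $C_4\rtimes C_4$. Conversely, each of these groups has exactly one matrix component.
\end{lem}

\begin{proof}
If $G=G_1\times G_2$ with $G_1$ non-Dedekind, then $G_2=1$. Indeed, otherwise both $\qq[G]\widetilde{G_2}$ and $\qq[G](1-\widetilde{G_2})$ contain nonzero nilpotent elements. In particular $P=1$, and Theorem~\ref{thmBla} applies. In its case (i) we get $E=1$ for the same reason. The groups $Q_8\times C_4$ and $Q_8\times Q_8$ do have exactly one matrix component, since $\qq[Q_8]\simeq4\qq\oplus\hh(\qq)$, $\hh(\qq(\xi_4))\simeq M_2(\qq(\xi_4))$ and $\hh(\qq)\otimes\hh(\qq)\simeq M_4(\qq)$.

In case (ii), the nonlinear irreducible characters of $G$ are induced from the characters of $B$ of order greater than $2$. So the non-commutative components of $\qq[G]$ correspond to the subgroups $C\leq B$ with $B/C$ cyclic of order greater than $2$. If $g^2\notin C$, then $G/C$ is generalized quaternion and the component is a division ring. If $g^2\in C$, then $G/C$ is dihedral and it is a matrix component. By duality, there is exactly one matrix component if and only if $B/\langle g^2\rangle$ has exactly one cyclic subgroup of order greater than $2$. This means that $B/\langle g^2\rangle\simeq C_4$. Then $B\simeq C_8$ and $G\simeq Q_{16}$, or $B\simeq C_4\times\langle g^2\rangle$ and $G\simeq C_4\rtimes C_4$.
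\end{proof}

\begin{lem}
\label{lemUnfaithNonNilp}
If $K\neq1$ and $G$ is not nilpotent, then $G$ is an \textup{SSN} group of unfaithful type.
\end{lem}

\begin{proof}
Here $Q$ acts nontrivially on $P$, while $K$ centralizes $P$. So $G/K\simeq P\rtimes Q/K$ is not nilpotent. It has exactly one matrix component, in which it embeds. By Lemma~\ref{lemFaithNonNilp}, $G/K$ has a self-centralizing minimal normal subgroup, which is then its Fitting subgroup and so equals $PK/K$. All subgroups of $P$ are normal in $G$, hence $P$ has prime order. Moreover $Q/K$ acts faithfully on $P$, so it is cyclic. Write $Q=\langle y\rangle K$. As $y$ does not centralize $P$, the subgroup $\langle y\rangle$ is not normal in $G$. Lemma~\ref{lemKernel} gives $K\subseteq\langle y\rangle$. Thus $Q$ is cyclic, and it acts on $P$ with kernel $K\neq1,Q$.
\end{proof}

\subsection{First main result: one matrix component}

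\begin{thmA}
\label{thmOMC}
Let $G$ be any finite group. Then $\qq[G]$ has exactly one matrix component if and only if $G$ is one of the following groups, where $p$ and $q$ denote primes.
\begin{enumerate}
\item[(a)] Nilpotent groups\textup{:}
\begin{enumerate}
\item[(i)] a $p$-group with cyclic centre and $|G'|=p$, other than $Q_8$\textup{;}
\item[(ii)] $Q_{16}$, $C_4\rtimes C_4$, $Q_8\times C_4$ or $Q_8\times Q_8$\textup{;}
\item[(iii)] $Q_8\times C_p$, with $p$ odd and $\ord_p(2)$ even.
\end{enumerate}
\item[(b)] Non-nilpotent groups\textup{:}
\begin{enumerate}
\item[(iv)] $\ff_{p^n}\rtimes H$, where $n\geq 1$, $1\neq H\leq\ff_{p^n}^\times$ and $H\ff_p^\times=\ff_{p^n}^\times$\textup{;}
\item[(v)] the Frobenius group $(C_3\times C_3)\rtimes Q_8$\textup{;}
\item[(vi)] $C_p\rtimes C_{q^k}$ with $k\geq2$ and an action of order $q$, where either $q$ is odd and $v_q(p-1)=1$, or $q=k=2$, or $q=2$ and $p\equiv5\pmod8$.
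\end{enumerate}
\end{enumerate}
\end{thmA}

\begin{proof}
Necessity follows from Theorem~\ref{thmJS} and Lemmas~\ref{lemFaithNilp}, \ref{lemFaithNonNilp}, \ref{lemUnfaithNilp} and \ref{lemUnfaithNonNilp}. Sufficiency for (ii), (iii) and (vi) is contained in Lemma~\ref{lemUnfaithNilp} and Theorem~\ref{thmJS}. The groups in (i), (iv) and (v) are not Dedekind, so they have at least one matrix component.

In case (i), $G'$ is central and is the unique minimal normal subgroup. A nonlinear irreducible character is therefore faithful and vanishes off $\cZ(G)$. So it is determined by a faithful linear character of the cyclic group $\cZ(G)$. These are all Galois conjugate, hence $\qq[G]$ has only one non-commutative component.

In cases (iv) and (v), $G=N\rtimes H$ is a Frobenius group and $\qq[H]$ has no matrix component. The irreducible characters whose kernel does not contain $N$ are induced from the nontrivial characters of $N$. The group $H\ff_p^\times$ permutes the latter transitively. So the induced characters are Galois conjugate, and $\qq[G](1-\widetilde N)$ is simple.
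\end{proof}

\section{Nilpotent Decomposition for SSN Groups of Unfaithful Type}
\label{secND}

Throughout the first two subsections,
$$G=\langle x,y\mid x^p=y^{q^k}=1,\ yxy^{-1}=x^r\rangle$$
is an SSN group of unfaithful type. Let $n=\ord_p(r)$, so that $n$ is a power of $q$ with $1<n<q^k$. The element $z=y^n$ is central, of order $q^\ell$ with $\ell\geq1$. Let $\sigma$ be the automorphism $\xi_p\mapsto\xi_p^r$ of $\qq(\xi_p)$ and let $F$ be its fixed field.

For $0\leq j\leq\ell$, let $f_j$ be the primitive idempotent of $\qq[\langle z\rangle]$ for which $zf_j$ has order $q^j$. In particular $f_0=\widetilde z$. Put $\varepsilon=1-\widetilde x$ and $e_j=\varepsilon f_j$. The algebra $\qq[G]\widetilde x$ is commutative, and the remaining Wedderburn components are the cyclic algebras
\begin{equation}
\label{eqComp}
\qq[G]e_j\simeq\big(\qq(\xi_p,\xi_{q^j})/F(\xi_{q^j}),\,\sigma,\,\xi_{q^j}\big),\qquad 0\leq j\leq\ell,
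\end{equation}
of degree $n$ (see \cite[Section 5.2]{JS}). Note that $\qq[G]e_0\simeq M_n(F)$ is always a matrix component.

\subsection{The $q$-adic group ring}

Since $p\neq q$, the ring $\Lambda=\zz_q[G]\varepsilon$ is a direct factor of $\zz_q[G]$. Let $R=\zz_q\otimes\cO_F$, where $\cO_F$ is the ring of integers of $F$.

\begin{lem}
\label{lemLocal}
There is an isomorphism $\Lambda\simeq M_n(R[\langle z\rangle])$ of $\zz_q[\langle z\rangle]$-algebras.
\end{lem}

\begin{proof}
Identify $\zz_q[\langle x\rangle]\varepsilon$ with $S=\zz_q\otimes\zz[\xi_p]$. Then $R$ is central in $\Lambda$, and $S$ is a free $R$-module with basis $1,\xi_p,\ldots,\xi_p^{n-1}$. The ring $\Lambda/(z-1)\Lambda=\bigoplus_{i=0}^{n-1}S\overline y^{\,i}$ acts on $S$, with $\overline y$ acting as $\sigma$. Differences of distinct $p$-th roots of unity are units of $S$, so the Vandermonde matrix $(\sigma^i(\xi_p)^j)_{0\leq i,j<n}$ is invertible over $S$. Hence every $R$-linear endomorphism of $S$ is uniquely of the form $\sum_is_i\sigma^i$ with $s_i\in S$. This shows that $\Lambda/(z-1)\Lambda\simeq M_n(R)$.

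The central element $z-1$ is nilpotent modulo $q$, so $(z-1)\Lambda$ lies in the Jacobson radical of the finite $\zz_q$-algebra $\Lambda$. The matrix units therefore lift. We get $\Lambda\simeq M_n(\Gamma)$ for an $R[\langle z\rangle]$-algebra $\Gamma$ with $\Gamma/(z-1)\Gamma=R$. By Nakayama's lemma, $R[\langle z\rangle]\to\Gamma$ is surjective. Both sides are free $\zz_q$-modules of rank $(p-1)q^\ell/n=(p-1)q^k/n^2$, so this map is an isomorphism.
\end{proof}

In particular, each $\qq_q[G]e_j$ is a product of algebras of $n\times n$ matrices over fields, even when $\qq[G]e_j$ is a division ring.

\begin{lem}
\label{lemX}
Let $1\leq j\leq\ell$. There is an element $X\in\zz_q[G]$ with
$$X=Xe_0+Xe_j\qquad\text{and}\qquad Xe_0\notin\zz_q[G],$$
which has square zero and rank at most $1$ in every simple factor of $\qq_q[G]\varepsilon$.
\end{lem}

\begin{proof}
Let $\Phi_m$ be the $m$-th cyclotomic polynomial, and put
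$$h=\prod_{1\leq i\leq\ell,\ i\neq j}\Phi_{q^i}(z)\in\zz[\langle z\rangle].$$
Then $hf_i=0$ for $i\neq0,j$. Since $\Phi_{q^i}(1)=q$ for $i\geq 1$, we also have $hf_0=q^{\ell-1}f_0=\widehat z/q$, which is not in $R[\langle z\rangle]$. Take $X=hE_{12}$, where $E_{12}\in\Lambda$ is the matrix unit given by Lemma~\ref{lemLocal}.
\end{proof}

\subsection{Construction of nilpotent elements}

\begin{prop}
\label{propND}
If $\qq[G]$ has more than one matrix component, then $G$ does not have \textup{ND}.
\end{prop}

\begin{proof}
Let $j\geq1$ be such that $\qq[G]e_j$ is a matrix component, and take $X$ as in Lemma~\ref{lemX}. The ring $\zz_q[G]$ is open in $\qq_q[G]$. By Lemma~\ref{lemApprox} there are elements $\alpha_0\in\qq[G]e_0$ and $\alpha_j\in\qq[G]e_j$ of square zero with
$$\alpha_0-Xe_0\in\zz_q[G]\qquad\text{and}\qquad\alpha_j-Xe_j\in\zz_q[G].$$
Then $\alpha_0+\alpha_j\in\zz_q[G]$, whereas $\alpha_0\notin\zz_q[G]$. Choose an integer $d$ prime to $q$ such that $\alpha=d(\alpha_0+\alpha_j)\in\zz[G]$. We have $\alpha^2=0$ and $\alpha e_0=d\alpha_0\notin\zz[G]$.
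\end{proof}

\subsection{Second main result: nilpotent decomposition}

Proposition~\ref{propND} covers exactly the groups excluded from Theorem~\ref{thmJM}. The two results together give the following.

\begin{thmA}
\label{thmND}
A finite group $G$ has \textup{ND} if and only if $\qq[G]$ has at most one matrix component or $G\simeq C_4\rtimes C_8$. Thus the groups with \textup{ND} are those of Theorem~\textup{\ref{thmNoMatrix}}, those of Theorem~\textup{\ref{thmOMC}}, and $C_4\rtimes C_8$.
\end{thmA}

\section{Multiplicative Jordan Decomposition}
\label{secMJD}

The first subsection treats the groups of unfaithful type. The next two treat $Q_8\times C_p$, and the last one assembles the classification.

\subsection{SSN groups of unfaithful type and MJD}

\begin{prop}
\label{propMJDmeta}
Let $G=C_p\rtimes C_{q^k}$ be an \textup{SSN} group of unfaithful type. If $G$ has \textup{MJD}, then $G\simeq Q_{4p}$.
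\end{prop}

\begin{proof}
We keep the notation of Section~\ref{secND} and suppose that $G$ has MJD and $G\not\simeq Q_{4p}$. Since $G$ has ND, the proof of Proposition~\ref{propND} shows that $D=\qq[G]e_\ell$ is a division ring. If $D$ were a totally definite quaternion algebra, then \eqref{eqComp} would give $n=2$ and $q^\ell=2$, that is, $G\simeq Q_{4p}$. So Theorem~\ref{thmSA} applies to the order $\cO=\zz[G]e_\ell$. Note that $|G|\cO\subseteq\zz[G]$.

Take $X$ as in Lemma~\ref{lemX}, with $j=\ell$. By Lemma~\ref{lemApprox} there is $\alpha\in\qq[G]e_0$ with $\alpha^2=0$ and $\alpha-Xe_0\in\zz_q[G]$. In particular $\alpha\notin\zz_q[G]$. After multiplying $X$ and $\alpha$ by the same integer prime to $q$, we may assume that $\alpha\in\zz_s[G]$ for all primes $s\neq q$. The unipotent element $e_\ell+Xe_\ell$ belongs to ${\rm SL}_1(\cO_q)$. Theorem~\ref{thmSA} yields $v\in{\rm SL}_1(\cO)$ with
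$$v\equiv e_\ell+Xe_\ell\pmod{|G|\cO_q}\qquad\text{and}\qquad v\equiv e_\ell\pmod{|G|\cO_p}.$$
Put $u=1+\alpha+(v-e_\ell)$. Then $u-(1+X)\in\zz_q[G]$, so $u\in\zz_q[G]$. For every prime $s\neq q$ we have $v-e_\ell\in|G|\cO_s\subseteq\zz_s[G]$, so $u\in\zz_s[G]$. Hence $u\in\zz[G]$. Every Wedderburn component of $u$ has reduced norm $1$. So multiplication by $u$ on $\zz[G]$ has determinant $1$, and $u$ is a unit of $\zz[G]$.

Finally, $u=(1+v-e_\ell)(1+\alpha)$ and the two factors commute. The first is semisimple, because $v$ lies in a division ring, and the second is unipotent. Thus $u_u=1+\alpha\notin\zz[G]$, a contradiction.
\end{proof}

\subsection{Cyclotomic units modulo $4$}

Let $p$ be an odd prime. We write $\xi=\xi_p$, $O=\zz[\xi]$, $\pi=1-\xi$, $\overline O=O/2O$ and $\cG=\Gal(\qq(\xi)/\qq)$. The basis $\xi,\xi^2,\ldots,\xi^{p-1}$ of $O$ is permuted regularly by $\cG$. So for $H\leq\cG$, the sums over the $H$-orbits form a basis of the fixed ring $\overline O^H$, and $\overline O^H=O^H/2O^H$. Define
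$$V=\{\delta+2O\mid\delta\in\pi O,\ 1+2\delta\in O^\times\}\subseteq\overline O.$$
This is an $\ff_2[\cG]$-submodule, since $(1+2\delta)(1+2\delta')=1+2(\delta+\delta'+2\delta\delta')$.

The element $1+\xi$ is a unit of $O$. Let $\theta$ be the image of $\xi/(1+\xi)$ in $\overline O$, and let $\kappa\in\cG$ be complex conjugation. Direct calculation in $\overline O$ gives
\begin{equation}
\label{eqTheta}
(1+\kappa)\theta=1\qquad\text{and}\qquad\theta^2+\theta=(\xi+\xi^{-1})^{-1}.
\end{equation}

\begin{lem}
\label{lemCyc}
For all $\sigma,\tau\in\cG$ we have $(1+\tau)(1+\sigma)\theta\in V$.
\end{lem}

\begin{proof}
Let $\mu=(1-\xi)/(1+\xi)=1-2\xi/(1+\xi)$. It generates the Galois stable ideal $\pi O$, so $\eta=\sigma(\mu)/\mu$ is a unit of $O$. Since $\tau$ acts trivially on $O/\pi O$, the unit $\tau(\eta)/\eta$ is congruent to $1$ modulo $\pi$. Modulo $4$ we have $\mu\equiv1+2\theta$, and therefore $\tau(\eta)/\eta\equiv1+2(1+\tau)(1+\sigma)\theta$. As $2$ and $\pi$ are coprime, the result follows.
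\end{proof}

\begin{prop}
\label{propOmega}
Suppose that $4\mid\ord_p(2)$ and $p\neq5$. Then there are $\omega,\delta\in\overline O$ with
$$\omega^2+\omega+1=0,\qquad\delta\neq0,\qquad\delta\in V,\qquad\omega\delta\in V.$$
\end{prop}

\begin{proof}
Write $\cG=\langle\gamma\rangle\times\langle\rho\rangle$, where $\gamma$ has order $2^s$ and $\rho$ has odd order $m$. By hypothesis $s\geq2$. Put $T=1+\gamma\in\ff_2[\cG]$, so that $T^{2^{s-1}}=1+\kappa$. Let $B=\overline O^{\langle\kappa,\rho\rangle}$. This ring has dimension $2^{s-1}$ over $\ff_2$, and it is the reduction modulo $2$ of the ring of integers of the fixed field of $\langle\kappa,\rho\rangle$. Since $4\mid\ord_p(2)$, the Frobenius automorphism at $2$ has even order in $\cG/\langle\kappa,\rho\rangle$. So $B$ is a product of fields of even degree over $\ff_2$, and we can choose $\omega\in B$ with $\omega^2+\omega+1=0$.

\medskip
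{\it Case $s\geq3$.} Let $\theta_0=\sum_{i=0}^{m-1}\rho^i\theta$. By \eqref{eqTheta}, $T^{2^{s-1}}\theta_0=1$, and $T$ annihilates $1$. Hence the elements
$$T^j\theta_0,\qquad2\leq j\leq2^{s-1},$$
are linearly independent and are fixed by $\kappa$ and $\rho$. They lie in $V$ by Lemma~\ref{lemCyc}. So they span a hyperplane $W$ of $B$ which is contained in $V$. As $\dim B\geq4$, the hyperplanes $W$ and $\omega^{-1}W$ have a common element $\delta\neq0$.

\medskip
{\it Case $s=2$.} Now $B=\{0,1,\omega,\omega+1\}$. Since $\overline O^{\cG}=\ff_2$, we have $T\omega=1$. Let $M=\overline O^{\langle\gamma\rangle}$, a free $\ff_2[\langle\rho\rangle]$-module of rank $1$. For $\eta_0,\eta_1\in M$ we have $T(\eta_0+\omega\eta_1)=\eta_1$. Comparing dimensions, we obtain $\overline O^{\langle\kappa\rangle}=M\oplus\omega M$.

Consider $\beta=(1+\rho)\theta$. It is fixed by $\kappa$, by \eqref{eqTheta}. Since $m$ is odd, $\rho=\rho_1^2$ for some $\rho_1\in\cG$. So $\beta=(1+\rho_1)^2\theta\in V$ by Lemma~\ref{lemCyc}. Write $\beta=\eta_0+\omega\eta_1$ with $\eta_0,\eta_1\in M$. Then $\eta_1=T\beta\in V$.

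We claim that $\eta_1\neq0$. Otherwise $T\theta$ is fixed by $\rho$. By \eqref{eqTheta} it is also fixed by $\kappa$, and $T(T\theta)=1$. Hence $T\theta\in\{\omega,\omega+1\}$, and
$$1=(T\theta)^2+T\theta=T(\theta^2+\theta)=T\big((\xi+\xi^{-1})^{-1}\big).$$
Let $\gamma(\xi)=\xi^r$, where $r^2\equiv-1\pmod p$. Clearing denominators gives
$$\xi^{1+r}+\xi^{r-1}+\xi^{-1-r}+\xi^{1-r}=\xi+\xi^r+\xi^{-1}+\xi^{-r}\quad\text{in }\overline O.$$
The exponents on the two sides form the cosets $(1+r)\langle r\rangle$ and $\langle r\rangle$ in $\ff_p^\times$. These cosets must then coincide, so $1\equiv(1+r)^4\equiv-4\pmod p$. This is excluded because $p\neq5$, and the claim follows.

The ring $\ff_2[\langle\rho\rangle]$ is a product of fields. Choose a primitive idempotent $f$ in it with $\delta=f\eta_1\neq0$. The module $fM$ is simple and contains $\delta\in V$, so $fM\subseteq V$. In particular $f\eta_0\in V$. Since $\rho$ fixes $\omega$, we conclude that $\omega\delta=f\beta-f\eta_0\in V$.
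\end{proof}

\subsection{The groups $Q_8\times C_p$ and MJD}

Wang and Zhou \cite{WZ} and Kuo and Sun \cite{KS} obtained their positive results by studying the image of a non-semisimple unit in $\zz[G/G']$. In \cite{KS} the key congruence is $F_a^2+F_aF_b+F_b^2\equiv0\pmod2$, for two coefficients $F_a,F_b$ of this image. We go in the opposite direction and build a unit from the nonzero solution $(\delta,\omega\delta)$ given by Proposition~\ref{propOmega}.

\begin{prop}
\label{propMJDQ8}
If $4\mid\ord_p(2)$ and $p\neq5$, then $G=Q_8\times C_p$ does not have \textup{MJD}.
\end{prop}

\begin{proof}
Let $Q_8=\langle a,b\rangle$ and $\overline Q=Q_8/\langle a^2\rangle=\{1,g_1,g_2,g_3\}$, where $g_1,g_2,g_3$ are the images of $a,b,ab$. We have
$$\qq[G]=\qq[Q_8]\oplus\qq(\xi)[\overline Q]\oplus A,\qquad A=\hh(\qq(\xi))\simeq M_2(\qq(\xi)).$$
Let $\mathbf i,\mathbf j,\mathbf k$ be the images of $a,b,ab$ in $A$, and let $\Delta$ be the $O$-span of $1,\mathbf i,\mathbf j,\mathbf k$. We identify $\Delta/2\Delta$ with $\overline O[\overline Q]$ by sending $\mathbf i,\mathbf j,\mathbf k$ to $g_1,g_2,g_3$. Then $O[Q_8]$ consists of the pairs in $O[\overline Q]\oplus\Delta$ whose entries agree modulo $2$. The kernel of $\zz[G]\to\zz[Q_8]$ is identified with $\pi O[Q_8]$, and $\pi$ is invertible modulo $2$. Consequently
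\begin{equation}
\label{eqGlue}
(1,w,h)\in\zz[G]\iff w\in1+\pi O[\overline Q],\quad h\in1+\pi\Delta,\quad w\equiv h\pmod2.
\end{equation}

Take $\omega$ and $\delta$ from Proposition~\ref{propOmega}. Then also $\omega^2\delta=\delta+\omega\delta\in V$. Choose $\delta_1,\delta_2,\delta_3\in\pi O$ which reduce to $\delta,\omega\delta,\omega^2\delta$ and for which each $1+2\delta_i$ is a unit of $O$. Put
$$w=\prod_{i=1}^3\big(1+\delta_i(1-g_i)\big)\in1+\pi O[\overline Q].$$
If $(1+2\delta_i)^{-1}=1+2\delta_i'$, then $\delta_i'\in\pi O$ and the $i$-th factor has inverse $1+\delta_i'(1-g_i)$. So $w^{-1}\in1+\pi O[\overline Q]$. Modulo $2$, the product of any two distinct elements $1-g_i$ is $1+g_1+g_2+g_3$, and the product of all three is $0$. Moreover,
$$\delta_1+\delta_2+\delta_3\equiv0\qquad\text{and}\qquad\delta_1\delta_2+\delta_1\delta_3+\delta_2\delta_3\equiv0\pmod2.$$
Expanding the product, we find
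\begin{equation}
\label{eqW}
w\equiv1+\delta(g_1+\omega g_2+\omega^2g_3)\pmod2.
\end{equation}

By Hensel's lemma, $\omega$ lifts to an element $\omega_1\in\zz_2\otimes O$ with $\omega_1^2+\omega_1+1=0$. The element
$$X=\delta_1(\mathbf i+\omega_1\mathbf j+\omega_1^2\mathbf k)\in\zz_2\otimes\Delta$$
satisfies $X^2=-\delta_1^2(1+\omega_1^2+\omega_1^4)=0$. A $2\times2$ matrix of square zero has rank at most $1$. So Lemma~\ref{lemApprox} provides $\nu\in A$ with $\nu^2=0$ and $\nu-X\in2(\zz_2\otimes\Delta)$. Multiplying $\nu$ by a suitable odd integer preserves both properties and makes $\nu\in p\Delta$. By \eqref{eqW} we now have $w\equiv1+\nu\pmod2$, and $\nu\not\equiv0\pmod2$ because $\delta\neq0$.

By \eqref{eqGlue}, the element $u=(1,w,1+\nu)$ and its inverse $(1,w^{-1},1-\nu)$ belong to $\zz[G]$. The Jordan decomposition of $u$ is
$$u_s=(1,w,1),\qquad u_u=(1,1,1+\nu).$$
Applying \eqref{eqGlue} once more, we see that $u_u\notin\zz[G]$.
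\end{proof}

\subsection{Third main result: multiplicative Jordan decomposition}

We first state the earlier results that enter the classification; \cite{HP17} is a survey. Here $M_{16}=\langle a,b\mid a^8=b^2=1,\ bab=a^5\rangle$.

\begin{thm}
\label{thmKnown}
$\;$
\begin{enumerate}
\item[(i)] \textup{(\cite[Theorem 29]{HPW})} Suppose that $G$ has \textup{MJD} and $\qq[G]$ has a matrix component. Then $|G|=2^a3^b$\textup{;} or $G=Q_8\times C_p$ with $p\geq5$ prime and $\ord_p(2)$ even\textup{;} or $G=C_p\rtimes C_{q^k}$ with $p\geq5$ prime, $q\in\{2,3\}$ and an action of order $q$.
\item[(ii)] \textup{(\cite{AHP,Par,HPW,Liu})} The non-Dedekind $2$-groups with \textup{MJD} are
$$D_8,\quad Q_{16},\quad M_{16},\quad C_4\rtimes C_4,\quad D_8\Ydown C_4,\quad D_8\Ydown C_8,\quad Q_8\times C_4,\quad D_8\Ydown Q_8.$$
\item[(iii)] \textup{(\cite{LP09,LP10,LP14})} The nonabelian $3$-groups with \textup{MJD} are the two of order $27$. The nonabelian groups of order $2^a3^b$, with $a,b\geq1$, that have \textup{MJD} are $D_6$, $Q_{12}$ and $Q_8\times C_3$.
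\item[(iv)] \textup{(\cite{AHP,LP13}, see also \cite{HP17})} For every odd prime $p$, the groups $D_{2p}$ and $Q_{4p}$ have \textup{MJD}. A nonabelian group $C_p\rtimes C_3$ has \textup{MJD} if and only if $p=7$.
\item[(v)] \textup{(\cite{WZ,KS})} The group $Q_8\times C_p$ has \textup{MJD} if $p=5$ or $\ord_p(2)\equiv2\pmod4$.
\end{enumerate}
\end{thm}

\begin{thmA}
\label{thmMJD}
A finite group $G$ has \textup{MJD} if and only if it is one of the following\textup{:}
\begin{enumerate}
\item[(i)] an abelian group, or $Q_8\times E\times A$ with $E$ an elementary abelian $2$-group and $A$ abelian of odd order such that $\ord_{|A|}(2)$ is odd\textup{;}
\item[(ii)] $D_8$, $Q_{16}$, $M_{16}$, $C_4\rtimes C_4$, $D_8\Ydown C_4$, $D_8\Ydown C_8$, $Q_8\times C_4$ or $D_8\Ydown Q_8$\textup{;}
\item[(iii)] a nonabelian group of order $21$ or $27$\textup{;}
\item[(iv)] $D_{2p}$ or $Q_{4p}$, for an odd prime $p$\textup{;}
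\item[(v)] $Q_8\times C_p$, for an odd prime $p$ such that $p=5$ or $\ord_p(2)\equiv2\pmod4$.
\end{enumerate}
\end{thmA}

\begin{proof}
The listed groups have MJD by Theorems~\ref{thmNoMatrix} and \ref{thmKnown}. Conversely, let $G$ have MJD and not be of type (i). Then one of the three alternatives of Theorem~\ref{thmKnown}(i) holds.

If $|G|=2^a3^b$, then $G$ is in the list by Theorem~\ref{thmKnown}(ii) and (iii). If $G=Q_8\times C_p$ with $\ord_p(2)$ even, then $G$ is of type (v) by Proposition~\ref{propMJDQ8}. Finally, let $G=C_p\rtimes C_{q^k}$ with an action of order $q\in\{2,3\}$. For $k=1$, Theorem~\ref{thmKnown}(iv) shows that $G$ is $D_{2p}$ or $C_7\rtimes C_3$. For $k\geq2$, the group is of unfaithful type, and $G\simeq Q_{4p}$ by Proposition~\ref{propMJDmeta}.
\end{proof}

\section{Concluding Remark}

The diagram of implications at the end of \cite{JS} contains two undecided arrows: whether ND, respectively MJD, forces $\qq[G]$ to have at most one matrix component. By Theorem~\ref{thmND}, the first implication fails for $C_4\rtimes C_8$ and for no other group. This group is absent from Theorem~\ref{thmMJD}, so the second implication holds without exception.

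The converse of the second implication fails in each of the three families of the introduction. For example, the groups $Q_8\times C_{13}$, $C_5\rtimes C_8$ and $C_7\rtimes C_9$ (the last two with actions of order $2$ and $3$) have one matrix component by Theorem~\ref{thmOMC}, and none of them has MJD. The exceptional members $Q_{4p}$ and $Q_8\times C_5$ are accounted for by the proofs. For $Q_{4p}$, the division ring $\qq[G]e_1$ is totally definite and strong approximation is unavailable. For $Q_8\times C_5$, the exception comes from the congruence $-4\equiv1\pmod p$ in the proof of Proposition~\ref{propOmega}.

\end{document}
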